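# The Range of Extreme Value-at-Risk under Extremal Coefficient Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Yuen, Stoev and Cooley bounded the extreme Value-at-Risk of a regularly varying portfolio over all spectral measures with prescribed extremal coefficients. Their explicit solutions require equal weights, and they left open how far the coefficients restrict the risk. We allow arbitrary weights and obtain three groups of results. First, the best-case models are exactly the Tawn–Molchanov solutions of a linear program, and the worst case is controlled by a Lorentz norm. Second, we determine the largest possible ratio of worst to best case when all coefficients of order at most $m$ are known, up to constants depending only on the tail index $1/\xi$. For fixed $m$, the ratio is logarithmic in the dimension $d$ if $1/\xi$ is an integer not exceeding $m$, and a power of $d$ otherwise. A suitable family of $O(d^{1/\xi}\log d)$ coefficients always achieves the logarithmic rate, which is optimal. Third, we address their open problem on unbalanced portfolios under a single $d$-variate constraint. The upper bound has an exact parametric formula. The lower bound is NP-hard to compute, but admits closed-form estimates and a fully polynomial approximation scheme.

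## 1 Introduction

Capital requirements are commonly set through a high quantile $\mathrm{VaR}_q$ of the total loss. For heavy-tailed losses $X_1,\dots,X_d$ held in amounts $w_1,\dots,w_d>0$, the effect of diversification at such levels is summarized by the *extreme VaR*
$$\mathcal X=\lim_{q\uparrow1}\frac{\mathrm{VaR}_q(w_1X_1+\dots+w_dX_d)}{\mathrm{VaR}_q(X_1)},$$
studied in [1, 6]. This limit depends on an infinite-dimensional spectral measure, about which data say little.

Yuen, Stoev and Cooley [18] proposed to bound $\mathcal X$ over all spectral measures that match finitely many extremal coefficients. For equal weights, they reduced the lower bound to a linear program (their Theorem 3.4). They also solved both problems under a single $d$-variate constraint (Theorems 3.7 and 3.8). They raised three questions that we take up here.

1. How tightly does full or partial knowledge of the extremal coefficients restrict $\mathcal X$? (Their Section 2.1.)
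2. Which coefficients reduce its range the most? (Their Section 5.)
3. Are there closed forms for unequal weights? (Their Section 5.)

Among related works, Engelke and Ivanovs [7] bound extreme VaR over a divergence ball around a reference model. Corradini and Strokorb [5] place Tawn–Molchanov models within the orthant orders. Janßen, Neblung and Stoev [9] describe extremal coefficients through random exceedance sets, a viewpoint we use throughout. We are not aware of earlier answers to the three questions.

### 1.1 Notation and preliminaries

Fix $\xi\in(0,1)$ and put $\alpha=1/\xi$. Let $d\ge2$, $D=\{1,\dots,d\}$, $w(K)=\sum_{j\in K}w_j$ and $W=w(D)$. Constants implied by $\lesssim$ and $\asymp$ depend on $\xi$ only.

• *Extreme VaR formula.* A *spectral measure* is a finite measure $H$ on the unit simplex $\mathbb S_+$ with $\int u_j\,dH=1$ for all $j$. Suppose that the losses are non-negative and multivariate regularly varying with tail index $\alpha$, and that $\mathbb P(X_j>x)\sim\mathbb P(X_1>x)$. Then, by [18, Section 1.1],
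$$\mathcal X=\mathcal X_w(H)=\Big(\int h\,dH\Big)^{\xi},\qquad h(u)=\Big(\sum_j w_ju_j^\xi\Big)^{\alpha},\tag{1.1}$$
where $H$ is the spectral measure of $(X_j^\alpha)_j$. Every $H$ arises in this way, so we work with (1.1) alone.

• *Extremal coefficients.* For non-empty $J\subset D$, set
$$\vartheta_H(J)=\int\max_{j\in J}u_j\,dH,\qquad \lambda_H(J)=\int\min_{j\in J}u_j\,dH=\sum_{\emptyset\ne I\subset J}(-1)^{|I|+1}\vartheta_H(I).$$
The *order* of these coefficients is $|J|$. Note that $1\le\vartheta_H(D)\le d$.

### 1.2 Summary of our contributions

• *Arbitrary weights.* Theorem 3.1 places $\mathcal X$ between two norms of the weight of the exceedance set. It removes the balance assumption from [18, Theorem 3.4] and identifies all minimizers.

• *The width of the range.* Theorem 3.3 answers the first question, in the worst case, for every $d$, $m$ and $\xi$. Theorem 3.4 answers the second in the same sense.

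• *Unbalanced portfolios.* Theorems 3.5 and 3.6 answer the third question: with a parametric formula for the upper bound, and with a hardness result for the lower bound.

Section 2 introduces two representations of spectral measures. Section 3 states the results and Section 4 illustrates them. The longer proofs are in the Appendix.

## 2 A connection to exceedance sets

### 2.1 Problem formulation

Let $\mathcal J$ be a family of non-empty subsets of $D$ containing the singletons. Let $(c_J)_{J\in\mathcal J}$ be values attained by some spectral measure. We write $\mathcal X^-$ and $\mathcal X^+$ for the infimum and supremum of $\mathcal X_w(H)$ subject to
$$\vartheta_H(J)=c_J,\qquad J\in\mathcal J.\tag{2.1}$$

### 2.2 Generators and exceedance measures

As in [8], a *generator* is a non-negative random vector $U$ with $\mathbb EU_j=1$ for all $j$. It defines a spectral measure $H_U$ through $\int f\,dH_U=\mathbb Ef(U)$ for non-negative 1-homogeneous $f$.

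**Lemma 2.1.** *For every $H$, we have $\mathcal X_w(H)=\max\{\sum_jw_j\mathbb EU_j^\xi: H_U=H\}$.*

*Proof.* If $H_U=H$, Jensen's inequality gives $\sum_jw_j\mathbb EU_j^\xi=\mathbb E[h(U)^\xi]\le\mathcal X_w(H)$. For equality, put $\rho=\int h\,dH$, draw $u$ from $h\,dH/\rho$, and let $U=\rho u/h(u)$. Then $H_U=H$ and $h(U)\equiv\rho$. ∎

Let $K_t(u)=\{j:u_j>t\}$. The *exceedance measure* of $H$ is
$$\beta_K=\int \mathrm{Leb}\{t>0:K_t(u)=K\}\,H(du),\qquad \emptyset\ne K\subset D.$$
Sums over $K$ always run over non-empty sets. Directly from the definition,
$$\vartheta_H(J)=\sum_{K\cap J\ne\emptyset}\beta_K,\qquad \lambda_H(J)=\sum_{K\supset J}\beta_K.\tag{2.2}$$
By Möbius inversion, $\beta$ and the full set of extremal coefficients determine each other. Any $\beta\ge0$ with $\sum_{K\ni j}\beta_K=1$ for all $j$ is the exceedance measure of the *Tawn–Molchanov measure*
$$H_\beta=\sum_K|K|\beta_K\,\delta_{\mathbf 1_K/|K|}.$$
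These facts are known [15, 17, 9].

For $x\geq0$ and $p\ge1$, define
$$G(x)=\sum_{K:\,w(K)>x}\beta_K,\qquad M_p(H)=\sum_K\beta_Kw(K)^p=\int_0^Wpx^{p-1}G(x)\,dx.$$
When $p$ is an integer, expanding the power gives
$$M_p(H)=\sum_{j_1,\dots,j_p}w_{j_1}\cdots w_{j_p}\,\lambda_H(\{j_1,\dots,j_p\}).\tag{2.3}$$
Thus the coefficients of order at most $m$ determine $M_1=W,M_2,\dots,M_m$.

Let $\vartheta=\vartheta_H(D)$, and let $f=w(K)$ with $K$ drawn from the probability law $\beta/\vartheta$. For $1\le p\le\alpha$, Lyapunov's inequality gives $\mathbb Ef^\alpha\ge(\mathbb Ef^p)^{\alpha/p}\ge\mathbb Ef^p\,(\mathbb Ef)^{\alpha-p}$. Hence
$$M_p\le(\vartheta/W)^{\alpha-p}M_\alpha,\qquad\text{and in particular}\qquad M_\alpha\ge W^\alpha\vartheta^{1-\alpha}.\tag{2.4}$$

## 3 Main results

### 3.1 Optimal measures for arbitrary weights

**Theorem 3.1.** *Let $H$ have exceedance measure $\beta$.*

(i) *We have*
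$$M_\alpha(H)^\xi\le\mathcal X_w(H)\le\int_0^WG(x)^\xi\,dx.\tag{3.1}$$

(ii) *The left inequality is an equality if and only if $H=H_\beta$.*

(iii) *If $w=\mathbf 1$, the right side equals $\sum_{k=1}^d\theta_k^\xi$, where $\theta_k=\sum_{|K|\ge k}\beta_K$. If moreover $\beta_K$ depends only on $|K|$, some spectral measure with exceedance measure $\beta$ attains this value.*

*Proof.* Let $T_x(u)=\mathrm{Leb}\{t>0:w(K_t(u))>x\}$. This is 1-homogeneous in $u$ and non-increasing in $x$, and $\int T_x\,dH=G(x)$. Since $w(K_t(u))$ is non-increasing in $t$, Fubini's theorem gives
$$\sum_jw_ju_j^\xi=\int_0^\infty\xi t^{\xi-1}w(K_t(u))\,dt=\int_0^WT_x(u)^\xi\,dx.$$
With $U$ the optimal generator of Lemma 2.1, we get $\mathcal X_w(H)=\int_0^W\mathbb E[T_x(U)^\xi]\,dx$. Jensen's inequality yields the upper bound.

Next put $\Phi(x)=\int_0^xT_y(u)^\xi dy$, so that $\Phi(x)\ge xT_x(u)^\xi$. Then
$$h(u)=\Phi(W)^\alpha=\int_0^W\alpha\Phi(x)^{\alpha-1}T_x(u)^\xi\,dx\ge\int_0^W\alpha x^{\alpha-1}T_x(u)\,dx.$$
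Integration against $H$ gives the lower bound.

The positive values of the step function $x\mapsto T_x(u)$ are the positive coordinates of $u$, each taken on an interval of positive length. The last inequality is therefore strict unless these coordinates are all equal. This proves (ii).

For (iii), note that $G=\theta_k$ on $[k-1,k)$ and $\sum_k\theta_k=d$. A uniformly random permutation of $(\theta_1,\dots,\theta_d)$ is a generator. Its exceedance measure spreads mass $\theta_k-\theta_{k+1}$ evenly over the sets of size $k$, with $\theta_{d+1}=0$, and so equals $\beta$. Now apply Lemma 2.1. ∎

The two sides of (3.1) are the $L^\alpha$ norm and the Lorentz $L^{\alpha,1}$ norm of $K\mapsto w(K)$ under $\beta$. The pointwise inequality for $h$ is classical, and for $w=\mathbf 1$ it is the reverse Minkowski step in [18].

Since $H$ and $H_\beta$ have the same extremal coefficients, we obtain the following.

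**Corollary 3.2.** *For all weights and all constraints (2.1),*
$$(\mathcal X^-)^\alpha=\min\Big\{\sum_Kw(K)^\alpha\beta_K:\ \beta\ge0,\ \sum_{K\cap J\ne\emptyset}\beta_K=c_J\ \text{ for }J\in\mathcal J\Big\}.$$
*The minimizing spectral measures are exactly the $H_\beta$ with $\beta$ optimal. If $\alpha$ is an integer and $\mathcal J$ contains all sets of size at most $\alpha$, the minimum is given by (2.3) with $p=\alpha$.*

### 3.2 The width of the range

For $1\le m\le d$, define
$$R_m(d)=\sup\Big\{\frac{\mathcal X_w(H)}{\mathcal X_w(H')}:\ w\in(0,\infty)^d,\ \ \vartheta_H(J)=\vartheta_{H'}(J)\text{ whenever }|J|\le m\Big\}.$$
This is the largest possible value of $\mathcal X^+/\mathcal X^-$ when all coefficients of order at most $m$ are known.

**Theorem 3.3.** *Let $\phi=\alpha-\lfloor\alpha\rfloor$.*

(i) *If $m=d$, or if $\alpha$ is an integer and $m\ge\alpha$, then*
$$\xi^\xi(\log d)^{1-\xi}\le R_m(d)\le1+\xi^\xi(\log d)^{1-\xi}.$$

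(ii) *If $m<\alpha$, then $R_m(d)\asymp d^{\,1-m\xi}$.*

(iii) *If $\alpha$ is not an integer and $m>\alpha$, then*
$$R_m(d)\asymp\Big(\frac d{m^2}\Big)^{\xi\phi(1-\phi)}+(\log d)^{1-\xi}.$$

*The lower bounds hold already for $w=\mathbf 1$ and for pairs that also satisfy $\vartheta_H(D)=\vartheta_{H'}(D)$.*

For example, if $\alpha=3$, passing from pairs to triples reduces the ratio from order $d^{1/3}$ to order $(\log d)^{2/3}$. Higher orders then improve it by at most an additive $1$. If $\alpha=5/2$, the ratio has order $d^{1/10}$ for every fixed $m\ge3$.

For non-integer $\alpha$, the logarithmic rate requires $m$ to reach $\sqrt d$, up to logarithmic factors. This parallels the $\sqrt d$ threshold of Linial and Nisan [12] for approximate inclusion–exclusion. It corresponds to superpolynomially many coefficients. Far fewer suffice if large sets are allowed.

**Theorem 3.4.** *Let $\varepsilon\in(0,1)$. For every $d$ and $w$, there is a family $\mathcal J$ with $|\mathcal J|\le C(\xi,\varepsilon)\,d^\alpha\log d$ such that, for all consistent values $c_J$,*
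$$\mathcal X^+/\mathcal X^-\le(1+\varepsilon)\big(1+\xi^\xi(\log d)^{1-\xi}\big).$$

By Theorem 3.3(i), no family of any size guarantees a ratio below $\xi^\xi(\log d)^{1-\xi}$ when $w=\mathbf 1$.

### 3.3 Solutions for unbalanced portfolios

Suppose now that the only constraint besides the margins is $\vartheta_H(D)=\vartheta$. Write $\mathcal X^\pm(\vartheta)$ for the bounds. At $\vartheta=1$ and $\vartheta=d$ the spectral measure is unique, and $\mathcal X$ equals $W$ and $(\sum_jw_j^\alpha)^\xi$, respectively.

For $q>1$, let
$$a(q)=\frac{\xi(1-q^{\xi-1})}{(1-\xi)(q^\xi-1)},\qquad r(q)=\big[\xi(1-q^{\xi-1})\big]^\xi\big[(1-\xi)(q^\xi-1)\big]^{1-\xi}.$$
The function $r$ increases continuously from $0$ to $\infty$. Given a parameter $\kappa>0$, set
$$q_j=r^{-1}(\kappa/w_j),\qquad a_j=a(q_j),\qquad b_j=q_ja_j.$$
Let $z$ be the unique root of the piecewise linear equation
$$\sum_jp_j=1,\qquad\text{where } p_j=\frac{(z-a_j)_+}{b_j-a_j}.$$
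Finally, put $\ell_j=\min(a_j,z)$.

**Theorem 3.5 (upper bounds).** *The function $\Theta(\kappa)=z^{-1}\sum_jp_jb_j$ is continuous and takes every value in $(1,d)$. For every $\kappa>0$,*
$$\mathcal X^+(\Theta(\kappa))=z^{-\xi}\sum_jw_j\big(p_jb_j^\xi+(1-p_j)\ell_j^\xi\big).\tag{3.2}$$
*The supremum is attained by a spectral measure with at most $d$ atoms.*

For equal weights, $p_j=1/d$, $b_j/z=\vartheta$ and $\ell_j/z=(d-\vartheta)/(d-1)$, which recovers [18, Theorem 3.8]. For $\xi=1/2$, the inversion of $r$ is explicit:
$$b_j=1/a_j=\Big(\kappa/w_j+\sqrt{1+\kappa^2/w_j^2}\Big)^2.$$

**Theorem 3.6 (lower bounds).** *Let $w_{\max}=\max_jw_j$.*

(i) *For every $\vartheta\in[1,d]$,*
$$1\le\frac{\mathcal X^-(\vartheta)}{\vartheta^{\xi-1}W}\le\exp\Big(\frac{\vartheta^2w_{\max}^2}{8\xi W^2}\Big).$$

(ii) *For integer weights, $\mathcal X^-(\vartheta)^\alpha$ is the value of a linear program with $O(dW)$ variables and constraints. For arbitrary weights and $\varepsilon\in(0,1)$, a linear program with $O(d^3/\varepsilon)$ variables and constraints gives $\mathcal X^-(\vartheta)$ within a factor $1+\varepsilon$.*

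(iii) *For each fixed $\xi$, given integer weights, it is NP-complete to decide whether $\mathcal X^-(2)=2^{\xi-1}W$. If equality fails, then $\mathcal X^-(2)\ge(1+cW^{-2})2^{\xi-1}W$, where $c=c(\xi)>0$.*

Unless P = NP, part (iii) excludes any extension of [18, Theorem 3.7] to general weights that can be evaluated in time polynomial in the input length and the number of digits required.

**Remark 3.7.** After Theorem 3.2 of [18], the upper problem is said to be a convex program over a set of matrices $\mathcal A_{\mathbf c}$. That set is not convex in general. For $d=\vartheta=2$, it contains the matrices with columns $(e_1,e_2,0)$ and $(e_2,e_1,0)$, whose average has extremal coefficient $1$. We do not use this claim.

## 4 Applications

### 4.1 Bivariate constraints

Let $\Lambda=(\lambda_H(\{i,j\}))_{i,j}$ be the tail dependence matrix. For $\xi=1/2$, Theorem 3.1 and inequality (A.2) below give
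$$\sqrt{w^\top\Lambda w}\le\mathcal X\le\Big(1+\sqrt{\tfrac12\log\vartheta_H(D)}\Big)\sqrt{w^\top\Lambda w}.$$
The left side is attained for every admissible $\Lambda$. Square-root aggregation with the matrix $\Lambda$ is thus exactly the most optimistic value consistent with it.

For $w=\mathbf 1$ and any $\xi$, we have $\sum_kk\theta_k=d+\sum_{i<j}\Lambda_{ij}$. Theorem 3.1 and Hölder's inequality then give
$$\mathcal X\le\Big(d+\sum_{i<j}\Lambda_{ij}\Big)^\xi\Big(\sum_{k=1}^dk^{-\xi/(1-\xi)}\Big)^{1-\xi}.$$
In the industry example of [18], $d=10$ and $\xi=0.1981$, and the tabulated coefficients give $\sum_{i<j}\Lambda_{ij}\approx23.44$. The bound is about $9.53$. No upper bound from bivariate constraints is reported there, and the one from the $d$-variate constraint is $9.78$.

### 4.2 Market and sectors

The model of [18, Section 4.2] mixes a completely dependent market factor, in proportion $\pi$, with independent sectors. Since $\mathcal X^\alpha$ is linear in $H$, the sharp bounds for arbitrary weights are
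$$\Big(\pi W^\alpha+(1-\pi)\sum_i\mathcal X_i^\pm(\vartheta_i)^\alpha\Big)^\xi.$$
Here $\vartheta_i$ is the extremal coefficient of the $i$th sector component, and $\mathcal X_i^\pm$ is obtained from Theorems 3.5 and 3.6 with that sector's weights.

## 5 Summary and discussion

Complete knowledge of the extremal coefficients fixes extreme VaR up to a factor $1+\xi^\xi(\log d)^{1-\xi}$, and this is sharp to within the additive $1$. Whether coefficients of bounded order do as well depends on whether the tail index is an integer.

Several limitations remain.

- The constants in Theorem 3.3(ii) and (iii) are not sharp. Those in (iii) may degenerate as $\alpha$ approaches an integer.
- We do not know whether the exponent $\alpha$ in Theorem 3.4 can be lowered.
- Formula (3.2) is exact, but evaluating it at a given $\vartheta$ requires scalar root finding.
- Estimation error in the constraints is not considered.

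## Appendix A: Proofs

### A.1 Upper bounds in Theorem 3.3

By scaling, assume $W=1$. Let $H$ and $H'$ agree up to order $m$, and let $\beta$ and $G$ refer to $H$. Put
$$t=\max\{\vartheta_H(D),\vartheta_{H'}(D)\}\le d,\qquad A=M_\alpha(H').$$
By (3.1), $\mathcal X_w(H')\ge A^\xi$, so it suffices to compare $\int_0^1G^\xi$ with $A^\xi$. By (2.4), $t^{\xi-1}\le A^\xi$. By (2.3), (2.4) and Markov's inequality,
$$G(x)\le At^{\alpha-p}x^{-p}\qquad\text{for integers }1\le p\le\min(m,\alpha).\tag{A.1}$$

For $\delta\in[0,1]$, use $G\le t$ on $[0,1/t]$ and Hölder's inequality on $[\max(\delta,1/t),1]$. Since $(\alpha x^{\alpha-1})^{-\xi/(1-\xi)}=\xi^{\xi/(1-\xi)}/x$, this gives
$$\int_\delta^1G^\xi\le t^{\xi-1}+\xi^\xi(\log t)^{1-\xi}\Big(\int_\delta^1\alpha x^{\alpha-1}G(x)\,dx\Big)^\xi.\tag{$*$}$$
Taking $H'=H$ and $\delta=0$, we find that for every $H$ and $w$,
$$\mathcal X_w(H)\le\big(1+\xi^\xi(\log\vartheta_H(D))^{1-\xi}\big)M_\alpha(H)^\xi.\tag{A.2}$$

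*Case (i).* Here $M_\alpha(H)=A$, so (A.2) gives the claim.

*Case (ii).* By (A.1) with $p=m$, we have $\int_0^1G^\xi\le A^\xi t^{1-m\xi}/(1-m\xi)$.

*Case (iii).* Let $k=\lfloor\alpha\rfloor$, $N=m-k$ and $\delta=N^{-2}$. Since $m\ge k+1$, we have $N\ge m/(k+1)$.

The normalized Fejér kernel defines a polynomial $F_n$ of degree $n-1$ by
$$F_n(\sin^2s)=\frac{\sin^2(ns)}{n^2\sin^2s}.$$
On $(0,1]$ it satisfies $0\le F_n(x)\le\min\{1,1/(n^2x)\}$. Also $F_n(x)\ge4/\pi^2$ when $n^2x\le1$, because then $ns\le\pi/2$. Set
$$P(x)=x^{k+1}\sum_{n=1}^Nn^{1-2\phi}F_n(x),\qquad\psi(x)=x^{k+1}\max(x,\delta)^{\phi-1}.$$
Splitting the sum at $n=x^{-1/2}$ shows that $P(x)\lesssim x^\alpha$. Keeping only the terms with $n\le\min(N,x^{-1/2})$ shows that $P(x)\gtrsim\psi(x)$.

The polynomial $P$ has degree at most $m$ and no constant term. By (2.3), the sum $\sum_K\beta_KP(w(K))$ is the same for $H$ and $H'$. Therefore
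$$\sum_K\beta_K\psi(w(K))\lesssim A.\tag{A.3}$$

Since $\psi(x)=x^\alpha$ for $x\ge\delta$, it follows that
$$\int_\delta^1\alpha x^{\alpha-1}G(x)\,dx=\sum_K\beta_K\big(w(K)^\alpha-\delta^\alpha\big)_+\lesssim A.$$
So $(*)$ gives $\int_\delta^1G^\xi\lesssim A^\xi(1+(\log t)^{1-\xi})$.

For $x\le\delta$, combine (A.1) for $p=k$ with Markov's inequality in (A.3):
$$G(x)\lesssim A\min\{t^\phi x^{-k},\ \delta^{1-\phi}x^{-k-1}\}.$$
The two terms agree at $x_0=\delta^{1-\phi}t^{-\phi}$. We have $k\xi<1<(k+1)\xi$ and $1-k\xi=\xi\phi$. Integrating on both sides of $x_0$ therefore gives
$$\int_0^\delta G^\xi\lesssim A^\xi(tx_0)^{\xi\phi}=A^\xi(t\delta)^{\xi\phi(1-\phi)}.$$
As $t\delta\lesssim d/m^2$ and $d\ge2$, the claim follows. ∎

### A.2 Lower bounds in Theorem 3.3

Throughout, $w=\mathbf 1$.

*The logarithmic term.* Let
$$\Delta_k=k^\alpha-(k-1)^\alpha,\qquad \theta_k=c\,\Delta_k^{-1/(1-\xi)},\qquad \Sigma=\sum_{k=1}^d\Delta_k^{-1/(\alpha-1)},$$
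with $c$ chosen so that $\sum_k\theta_k=d$. The $\theta_k$ decrease. Spreading mass $\theta_k-\theta_{k+1}$ evenly over the $k$-sets thus defines an exceedance measure.

By Theorem 3.1(ii) and (iii), two spectral measures with this exceedance measure have extreme VaR
$$\Big(\sum_k\Delta_k\theta_k\Big)^\xi=c^\xi\Sigma^\xi\qquad\text{and}\qquad\sum_k\theta_k^\xi=c^\xi\Sigma.$$
They share all extremal coefficients. Since $\Delta_k\le\alpha k^{\alpha-1}$, their ratio satisfies $\Sigma^{1-\xi}\ge\xi^\xi(\log d)^{1-\xi}$. This bound holds for every $m$.

*Moment matching.* Let $Z\subset D$ have at least $m+2$ elements, and set
$$\sigma(v)=\prod_{v'\in Z\setminus\{v\}}(v-v')^{-1},\qquad v\in Z.$$
These are divided-difference weights, so $\sum_v\sigma(v)Q(v)=0$ for every polynomial $Q$ of degree at most $m$.

Multiply the positive and negative parts of $\sigma$ by a common constant to obtain measures $\nu_\pm$ with $\sum_vv\,\nu_\pm(v)=d$. Then $\beta^\pm_K=\nu_\pm(|K|)/\binom d{|K|}$ are exceedance measures, and their coefficients are
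$$\vartheta(J)=\sum_v\nu_\pm(v)\Big[1-\binom{d-v}{|J|}\Big/\binom d{|J|}\Big].$$
The bracket is a polynomial of degree $|J|$ in $v$. So the two sets of coefficients agree for $|J|\le m$. They also agree for $J=D$, since $\nu_+$ and $\nu_-$ have equal mass.

The corresponding Tawn–Molchanov measures have $\mathcal X^\alpha=\sum_vv^\alpha\nu_\pm(v)$. Hence, for any $y\in Z$,
$$R_m(d)^\alpha\ge\frac{y^\alpha|\sigma(y)|}{\sum_{v\ne y}v^\alpha|\sigma(v)|}.\tag{A.4}$$

*Case (ii).* As $R_m\ge1$ and $m<\alpha$, we may assume $d\ge2m+2$. Take $Z=\{1,\dots,m+1,d\}$ and $y=d$. Then $|\sigma(d)|\ge d^{-m-1}$, and $|\sigma(v)|\le2/d$ for $v\ne d$. So (A.4) gives $R_m(d)^\alpha\gtrsim d^{\alpha-m}$.

*Case (iii).* We use nodes at multiples of squares, as in Špalek's dual polynomial for OR [16], together with a few smaller nodes. Let $k=\lfloor\alpha\rfloor$, let $L$ be the largest even integer not exceeding $d/m^2$, and let $y=\lceil L^{1-\phi}\rceil$. If $L$ is bounded in terms of $\xi$, there is nothing to prove. We may therefore assume $2(k+1)\le y\le L/4$. Take
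$$Z=\{1,\dots,k+1,\ y,\ L/2\}\cup\{Lj^2:1\le j\le m\},\qquad s(v)=L^{m+1}(m!)^2|\sigma(v)|.$$

For $v\le L/2$, the product $\prod_{j\le m}(1-v/(Lj^2))$ lies in $[1-\pi^2/12,\,1]$. Consequently,
$$s(v)\asymp y^{-1}\ \ (v\le k+1),\qquad s(y)\asymp y^{-k-1},\qquad s(L/2)\asymp L^{-k-1}.$$

For $v=Lj^2$, each of the $k+3$ smallest nodes is at distance at least $v/2$. Moreover,
$$\prod_{i\le m,\ i\ne j}|i^2-j^2|=\frac{(m-j)!\,(m+j)!}{2j^2}\ge\frac{(m!)^2}{2j^2}.$$
Thus $s(v)\lesssim Lv^{-k-2}$, that is, $v^\alpha s(v)\lesssim L^{\phi-1}j^{2\phi-4}$. This is summable in $j$.

Altogether,
$$\sum_{v\ne y}v^\alpha s(v)\lesssim y^{-1}+L^{\phi-1}\asymp y^{-1},\qquad y^\alpha s(y)\asymp y^{\phi-1}.$$
By (A.4), $R_m(d)^\alpha\gtrsim y^\phi\asymp(d/m^2)^{\phi(1-\phi)}$. Together with the logarithmic term, this proves (iii). ∎

### A.3 Proof of Theorem 3.4

We approximate $w(K)^\alpha$ by random hitting tests. The union bound stratified by size follows the pattern of cut sparsification [2].

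Assume $W=1$. Put $\eta=\varepsilon/9$, $k=\lfloor\alpha\rfloor+1$ and
$$c_0=\int_0^\infty(1-e^{-t})^kt^{-\alpha-1}dt<\infty.$$
Choose $t_0$ with $t_0^{k-\alpha}/(k-\alpha)=c_0\eta$, and let $c_1=c_0\alpha t_0^\alpha$.

Draw $\tau$ with density $\alpha t_0^\alpha t^{-\alpha-1}$ on $(t_0,\infty)$. Given $\tau$, draw independent sets $J_1,\dots,J_k$, each containing every $j$ independently with probability $1-e^{-\tau w_j}$. Let $Y(K)$ be the indicator that $K$ meets all of them. Writing $x=w(K)\le1$, we have
$$\mathbb EY(K)=\alpha t_0^\alpha\int_{t_0}^\infty(1-e^{-tx})^kt^{-\alpha-1}dt\in\big[(1-\eta)c_1x^\alpha,\ c_1x^\alpha\big].$$
Indeed, the integral over $(0,\infty)$ equals $c_0x^\alpha$, and the omitted part is at most $c_0\eta x^k\le c_0\eta x^\alpha$.

By inclusion–exclusion and (2.2), with $\vartheta_H(\emptyset)=0$,
$$\sum_K\beta_KY(K)=\sum_{\emptyset\ne I\subset\{1,\dots,k\}}(-1)^{|I|+1}\vartheta_H\Big(\bigcup_{i\in I}J_i\Big).\tag{A.5}$$

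Let $\bar Y$ be the average of $n=\lceil d^\alpha\log(4d)/(c_1\eta^2)\rceil$ independent copies of $Y$, and let $\mu=\mathbb EY(K)$. Bernstein's inequality [4, Chapter 2] gives, with probability at least $1-2e^{-s}$,
$$|\bar Y(K)-\mu|\le\sqrt{2\mu s/n}+s/n\le\eta\mu+s/(\eta n).$$
Take $s=|K|\log(4d)$. Since $\sum_K2(4d)^{-|K|}\le2(e^{1/4}-1)<1$, some realization satisfies
$$|\bar Y(K)/c_1-w(K)^\alpha|\le2\eta\,w(K)^\alpha+\eta|K|d^{-\alpha}\qquad\text{for all }K.$$

For any $H$, we have $\sum_K\beta_K|K|=d$, and $d^{1-\alpha}\le M_\alpha(H)$ by (2.4). Hence $\sum_K\beta_K\bar Y(K)/c_1$ lies within $3\eta M_\alpha(H)$ of $M_\alpha(H)$.

Let $\mathcal J$ consist of the singletons and the at most $2^kn$ non-empty unions that appear in (A.5) for this realization. If $H$ and $H'$ agree on $\mathcal J$, then
$$M_\alpha(H)\le\frac{1+3\eta}{1-3\eta}M_\alpha(H')\le(1+\varepsilon)M_\alpha(H').$$
Apply (A.2) to $H$ and (3.1) to $H'$. ∎

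### A.4 Proof of Theorem 3.5

The proof uses the bound $\max_jv_j\le1+\sum_j(v_j-1)_+$, a device of Lai and Robbins [11]. It is used in [3] for a related mean–variance problem.

Direct substitution gives
$$w_j\xi(a_j^{\xi-1}-b_j^{\xi-1})=\kappa=w_j(1-\xi)(b_j^\xi-a_j^\xi).\tag{A.6}$$
For $q>1$, the weighted AM–GM inequality gives $\xi q^{\xi-1}+(1-\xi)q^\xi>1$ and $\xi q+1-\xi>q^\xi$. These say that $a_j<1<b_j$. By the definitions,
$$p_jb_j+(1-p_j)\ell_j=z.\tag{A.7}$$

*A feasible generator.* Draw an index $I$ with law $(p_j)$. Set $U^*_I=b_I/z$, and $U_j^*=\ell_j/z$ for $j\ne I$. By (A.7), $U^*$ is a generator with at most $d$ values. It satisfies $\mathbb E\max_jU_j^*=\Theta(\kappa)$, and $\sum_jw_j\mathbb E(U_j^*)^\xi$ is the right side of (3.2).

*Optimality.* Let $g_j(v)=w_jv^\xi+\kappa(v-1)_+$, and let $L_j$ be the tangent line to $w_jv^\xi$ at $\ell_j$. We claim that $L_j\ge g_j$ on $[0,\infty)$.

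By (A.6), the tangent to $w_jv^\xi$ at $a_j$ is also the tangent to $w_jv^\xi+\kappa(v-1)$ at $b_j$. Both functions are concave, so this line dominates their maximum $g_j$. This proves the claim when $\ell_j=a_j$.

If $\ell_j<a_j$, then $L_j$ lies above the common tangent on $[a_j,\infty)$. On $[0,a_j]$ we have $g_j(v)=w_jv^\xi\le L_j(v)$. The claim follows in this case too.

For any generator $U$ with $\mathbb E\max_jU_j=\Theta(\kappa)$, we therefore have
$$z^\xi\sum_jw_j\mathbb EU_j^\xi+\kappa\big(z\Theta(\kappa)-1\big)\le\sum_j\mathbb Eg_j(zU_j)\le\sum_jL_j(z).$$
For $U^*$, the first inequality is an equality, because exactly one coordinate of $zU^*$ exceeds $1$. So is the second, because $L_j=g_j$ at $\ell_j$, and also at $b_j$ when $p_j>0$. Lemma 2.1 now yields (3.2) and shows that $H_{U^*}$ is a maximizer.

*The range of $\Theta$.* All the quantities are continuous in $\kappa$. As $\kappa\to0$, we have $a_j,b_j\to1$. Then $z\to1$ by (A.7), and $\Theta\to1$.

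As $\kappa\to\infty$, we have $b_j\to\infty$. Some $p_j$ is at least $1/d$, so $z\to\infty$. Hence $\Theta=\sum_j(1-(1-p_j)\ell_j/z)\to d$. The intermediate value theorem completes the proof. ∎

### A.5 Proof of Theorem 3.6

By Corollary 3.2,
$$\mathcal X^-(\vartheta)^\alpha=\vartheta\min\mathbb E\,w(K)^\alpha,$$
where the minimum is over non-empty random sets $K$ with $\mathbb P(j\in K)=1/\vartheta$ for all $j$. For such sets, $w(K)$ has mean $\mu=W/\vartheta$.

(i) The left inequality is (2.4). For the right one, we use systematic sampling [13]. Order the weights decreasingly, put $w_{d+1}=0$, and let $V$ be uniform on $[0,1)$. Put $j$ in $K$ when
$$\lfloor V+j/\vartheta\rfloor>\lfloor V+(j-1)/\vartheta\rfloor.$$
This event has probability $1/\vartheta$, and $|K|=\lfloor V+d/\vartheta\rfloor\ge1$. Summation by parts gives
$$w(K)=\sum_j(w_j-w_{j+1})\lfloor V+j/\vartheta\rfloor.$$
Each floor takes at most two consecutive values, so $w(K)$ ranges over an interval of length at most $w_{\max}$. Using $x\le e^{x-1}$ and Hoeffding's lemma [4, Lemma 2.2],
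$$\mathbb E(w(K)/\mu)^\alpha\le\mathbb Ee^{\alpha(w(K)/\mu-1)}\le e^{\alpha^2w_{\max}^2/(8\mu^2)}.$$
This proves (i).

(ii) Compact linear programs and hardness results for related Bernoulli problems appear in [14]. Consider the graph with nodes $(j,s)$, where $0\le j\le d$ and $0\le s\le W$. From $(j-1,s)$, draw a *skip* arc to $(j,s)$ and, if $s+w_j\le W$, a *take* arc to $(j,s+w_j)$. Paths from $(0,0)$ to $(d,s)$ correspond to sets of weight $s$.

Send a flow of value $\vartheta$ from $(0,0)$ to the nodes $(d,s)$ with $s\ge1$. Require the take arcs of each layer to carry total flow $1$, and charge $s^\alpha$ per unit arriving at $(d,s)$. By path decomposition, the minimum cost is the value of the program in Corollary 3.2.

For general weights, round each $w_j$ up to a multiple $\tilde w_j$ of $\eta=\varepsilon w_{\max}/d$. The quantity $\mathcal X_w(H)$ is the $L^\alpha(H)$ norm of $\sum_jw_ju_j^\xi$, and each $u_j^\xi$ has norm $1$. Hence $\mathcal X_w(H)\ge w_{\max}$, and
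$$\mathcal X_w(H)\le\mathcal X_{\tilde w}(H)\le\mathcal X_w(H)+d\eta\le(1+\varepsilon)\mathcal X_w(H).$$
The integer weights $\tilde w_j/\eta$ sum to $O(d^2/\varepsilon)$, which gives the stated size.

(iii) If some $K$ has $w(K)=W/2$, choose $K$ or its complement with equal probabilities. This attains the value $2^{\xi-1}W$.

Otherwise, for any admissible random set, $Y=2w(K)/W\in[0,2]$ has mean $1$ and satisfies $|Y-1|\ge1/W$. On $[0,2]$ we have $y^\alpha\ge1+\alpha(y-1)+c'(y-1)^2$ for some $c'=c'(\xi)>0$. Thus $\mathbb EY^\alpha\ge1+c'W^{-2}$, which gives the stated gap.

The decision problem therefore coincides with PARTITION, which is NP-complete [10]. ∎
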